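\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb, amsthm, enumerate, fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}

\newcommand{\W}{\mathcal{W}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\df}{\operatorname{def}}
\newcommand{\cA}[1]{\ensuremath{(\mathrm{A}_{#1})}}
\newcommand{\cB}[1]{\ensuremath{(\mathrm{B}_{#1})}}
\newcommand{\cC}[1]{\ensuremath{(\mathrm{C}_{#1})}}

\begin{document}

\title{A Dirac--Erd\H{o}s type theorem with the optimal notion of low degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $k\ge2$ be an integer. For a graph $G$, let $h_k(G)$, $\ell_k(G)$ and $s_k(G)$ be the numbers of vertices of degree at least $2k$, at most $2k-2$ and at most $k$, respectively. Kierstead, Kostochka and McConvey proved that $G$ has $k$ disjoint cycles if $h_k(G)-\ell_k(G)\ge2k$ and $|V(G)|\ge19k$, and Gao recently lowered $19k$ to $4k+1$. We show that vertices of degree between $k+1$ and $2k-2$ need not be counted at all: if $h_k(G)-s_k(G)\ge 2k$ and at least $3k+1$ vertices have degree at least $2k-1$, then $G$ has $k$ disjoint cycles. This strengthens both theorems, and each of the numbers $k$, $2k$ and $3k+1$ is best possible. We also prove that $h_k(G)-s_k(G)\ge3k$ suffices with no further hypothesis.
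\end{abstract}

\maketitle

{\small Mathematics Subject Classification: 05C35, 05C38, 05C70.\par}

{\small Keywords: Disjoint Cycles, Degree Conditions, Disjoint Triangles.\par}

\section{Introduction}

We write $|G|$ for the order of a graph $G$ and $\delta(G)$ for its minimum degree. \emph{Disjoint} always means vertex-disjoint. For a positive integer $k$, let $h_k(G)$ count the vertices of degree at least $2k$, and let $\ell_k(G)$ count those of degree at most $2k-2$. The basic degree condition for disjoint cycles is due to Corr\'adi and Hajnal.

\begin{thm}\cite{CH}\label{thm:CH}
If $k\ge1$, $|G|\ge3k$ and $\delta(G)\ge2k$, then $G$ has $k$ disjoint cycles.
\end{thm}

In the same year, Dirac and Erd\H{o}s showed that vertices of smaller degree can be tolerated if they are sufficiently outnumbered.

\begin{thm}\cite{DE}
If $k\ge3$ and $h_k(G)-\ell_k(G)\ge k^2+2k-4$, then $G$ has $k$ disjoint cycles.
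\end{thm}

Kierstead, Kostochka and McConvey found the least sufficient difference, first for all graphs and then for large graphs.

\begin{thm}\cite{KKM1}\label{thm:3k}
If $k\ge2$ and $h_k(G)-\ell_k(G)\ge3k$, then $G$ has $k$ disjoint cycles.
\end{thm}

\begin{thm}\cite{KKM2}\label{thm:19k}
If $k\ge2$, $|G|\ge19k$ and $h_k(G)-\ell_k(G)\ge2k$, then $G$ has $k$ disjoint cycles.
\end{thm}

They asked whether $19k$ can be replaced by $4k+1$, which would be optimal. Gao has recently shown that it can.

\begin{thm}\cite{Gao}\label{thm:Gao}
If $k\ge2$, $|G|\ge4k+1$ and $h_k(G)-\ell_k(G)\ge2k$, then $G$ has $k$ disjoint cycles.
\end{thm}

In the last four theorems, a vertex of degree $2k-2$ costs as much as a leaf. We show that the cutoff $2k-2$ can be lowered to $k$. Let $s_k(G)$ be the number of vertices of degree at most $k$. Our main result is the following.

\begin{thm}\label{thm:main}
Let $k\ge2$, and let $G$ be a graph with at least $3k+1$ vertices of degree at least $2k-1$. If
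\[ h_k(G)-s_k(G)\ge2k, \]
then $G$ has $k$ disjoint cycles.
\end{thm}

Theorem~\ref{thm:main} contains Theorems~\ref{thm:19k} and~\ref{thm:Gao}. Indeed, $s_k(G)\le\ell_k(G)$, and the hypotheses of Theorem~\ref{thm:Gao} give $2(|G|-\ell_k(G))\ge|G|+h_k(G)-\ell_k(G)\ge6k+1$. For $k\ge3$ it is strictly stronger, as it allows any number of vertices with degrees from $k+1$ to $2k-2$. The same proof strengthens Theorem~\ref{thm:3k}.

\begin{thm}\label{thm:main3k}
If $k\ge2$ and $h_k(G)-s_k(G)\ge3k$, then $G$ has $k$ disjoint cycles.
\end{thm}

In particular, in Theorem~\ref{thm:CH} only $3k$ vertices need degree at least $2k$. For all the others, degree $k+1$ is enough.

Theorem~\ref{thm:main} is sharp in each of its parameters. First, join $K_{k-1}$ to a disjoint union of stars $K_{1,k+1}$. This graph has minimum degree $k$ and as many vertices of degree $2k$ as we wish, but every cycle meets the $K_{k-1}$. So the cutoff $k$ cannot be lowered, however large a difference we demand. Second, $K_{2k-1,n}$ with $n\ge2k$ shows that the difference $2k$ is needed. Third, we recall an example from~\cite{KKM1}. In $K_{3k-1}$, delete the edges inside a $k$-set, join a new vertex $x$ to this set, and attach $k$ leaves to $x$. Here $h_k=3k$ and $s_k=k$, and there are no $k$ disjoint cycles since $x$ is in no triangle. So $3k+1$ cannot be replaced by $3k$.

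For $k\ge4$, the hypothesis on $3k+1$ vertices also cannot be replaced by a lower bound on $|G|$. To see this, join $K_{2k-3}$ to the disjoint union of $K_4$ and many isolated vertices. Then $h_k=2k+1$ and $s_k=0$. Assign $1/2$ to each vertex of the $K_{2k-3}$ and $1/3$ to each vertex of the $K_4$. Every cycle receives at least $1$, while the total is less than $k$. We leave open whether vertices of degree between $2$ and $k$ may be counted with fractional weights.

Section~\ref{sec:notation} fixes notation. In Section~\ref{sec:pre} we state Theorem~\ref{thm:marked}, in which the vertices of some triangles are exempt from all degree conditions, and we collect the tools for its proof. That proof is in Section~\ref{sec:marked}. Theorems~\ref{thm:main} and~\ref{thm:main3k} are deduced in Section~\ref{sec:main}. Gao's result is a base case of our induction, so we do not obtain a new proof of Theorem~\ref{thm:Gao}. We borrow the contraction of edges at vertices of small degree from~\cite{DE,KKM1}. The idea of deleting a family of triangles that no remaining vertex dominates, and the exchanges used to find one, come from~\cite{KKM1,KKM2}.

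\section{Notation}\label{sec:notation}

Graphs are simple unless stated otherwise. The degree of $v$ in $G$ is $d_G(v)$, or just $d(v)$. For disjoint vertex sets $X$ and $Y$, the number of edges between them is $\|X,Y\|$. We often identify a subgraph with its vertex set, and a vertex with a singleton. For a set $\R$ of subgraphs, $\bigcup\R$ is the set of their vertices. A vertex $v$ \emph{dominates} $X$ if it is adjacent to every vertex of $X$.

Let $c(G)$ be the largest number of disjoint cycles in $G$. A \emph{packing} is a set of disjoint triangles, and $t(G)$ is the size of a maximum packing. A vertex is \emph{essential} in $G$ if every maximum packing covers it, and \emph{inessential} otherwise.

A \emph{marked graph} is a graph $G$ together with a packing $\W$. The triangles of $\W$ and their vertices are \emph{marked}, and $D(G)$ is the set of \emph{unmarked} vertices. The \emph{weight} of $G$ is
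\[ w(G)=|D(G)|+2|\W|=|G|-|\W|. \]
A \emph{clique-marked graph} has in addition one marked $4$-clique $Q$, disjoint from $\bigcup\W$, which contributes $3$ to the weight.

The \emph{deficit} of an unmarked vertex $v$ is $\df_k(v)=\max\{0,2k-d(v)\}$, and $v$ is \emph{deficient} if this is positive. Marked vertices have deficit $0$. The deficit of a set or a graph is the sum of the deficits of its vertices.

\section{Preliminaries}\label{sec:pre}

We use two known results. The first is due to Enomoto and to Wang. The second is the case $S=V(G)$ of \cite[Proposition 1.3]{Gao}.

\begin{thm}\cite{En,Wang}\label{thm:EW}
If $k\ge1$, $|G|\ge3k$ and $d(u)+d(v)\ge4k-1$ for all distinct nonadjacent $u,v$, then $c(G)\ge k$.
\end{thm}

\begin{thm}\cite{Gao}\label{thm:def}
If $k\ge2$, $|G|\ge3k+1$ and $\sum_{v\in V(G)}\max\{0,2k-d(v)\}\le|G|-2k$, then $c(G)\ge k$.
\end{thm}

Consider the following conditions on a marked or clique-marked graph $G$.
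\begin{itemize}
\item[\cA{k}] $w(G)\ge3k+1$ and $\df_k(G)\le w(G)-2k$.
\item[\cB{k}] $w(G)\ge3k$, and $d(u)+d(v)\ge4k-1$ for all distinct unmarked $u,v$.
\item[\cC{k}] $w(G)\ge3k+1$, and at most one vertex is deficient.
\end{itemize}

Most of our work goes into the next theorem.

\begin{thm}\label{thm:marked}
Let $G$ be a marked graph. If $k\ge2$ and \cA{k} holds, or if $k\ge1$ and \cB{k} or \cC{k} holds, then $c(G)\ge k$.
\end{thm}

We argue by induction on $k$. Whenever we delete a set $X$ that supplies $j$ disjoint cycles, deficits in the rest of the graph are taken with respect to $k-j$. Since
\begin{equation}\label{eq:change}
2(k-j)-d_{G-X}(v)=\bigl(2k-d_G(v)\bigr)-\bigl(2j-\|v,X\|\bigr),
\end{equation}
the deficit of $v$ does not rise if $\|v,X\|\le2j$, and it falls if $v$ is deficient and $\|v,X\|<2j$. Suppose the weight drops by $3j$. Then \cA{k} yields \cA{k-j} if the total deficit falls by at least $j$ or becomes $0$. Also, \cB{k} yields \cB{k-j} if any two unmarked vertices together lose at most $4j$ in degree.

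The operation in the first lemma will be called \emph{eliminating} $q$.

\begin{lem}\label{lem:elim}
Let $q$ be an unmarked vertex of a marked graph $G$, and let $N$ be its set of unmarked neighbors. There is a marked graph $G'$ with $c(G')\le c(G)$, $w(G')=w(G)-1$ and $D(G')\subseteq D(G)-q$ such that
\begin{enumerate}[(i)]
\item no unmarked vertex loses degree, except that if $|N|=1$, then the vertex of $N$ loses $1$;
\item if $|N|\ge3$, then a prescribed vertex $v\in N$ gains degree or becomes marked.
\end{enumerate}
\end{lem}

\begin{proof}
If $|N|\le1$, delete $q$. Otherwise take $v\in N$. If $v$ has a neighbor $v'\in N$, mark the triangle $qvv'$. If not, delete $q$ and join $v$ to all of $N-v$. This gives a minor of $G$ in which $v$ gains $|N|-2$ and the other unmarked vertices keep their degrees.
\end{proof}

The next lemma is standard; compare \cite[Observation 2.4]{Gao}.

\begin{lem}\label{lem:paths}
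Let a triangle $S$ and paths $P,P'$ of positive length be pairwise disjoint. Suppose the ends of $P$ send $e$ edges to $S$, and the ends of $P'$ send $e'\le e$. If $e\ge4$ and $e'\ge3$, or if $e+e'\ge8$, then $G[S\cup P\cup P']$ has two disjoint cycles.
\end{lem}

\begin{proof}
Let $e\ge4$ and $e'\ge3$. The ends of $P$ have a common neighbor $x\in S$. If the ends of $P'$ send two edges to $S-x$, we are done. Otherwise both are adjacent to $x$, while the ends of $P$ send at least two edges to $S-x$. In the remaining case, $e=6$ and $e'=2$. Then $P'$ forms a cycle with at most two vertices of $S$, and $P$ forms one with a third.
\end{proof}

The following lemma produces the families of triangles that we delete.

\begin{lem}\label{lem:peel}
Let $J$ be a graph and $\gamma:V(J)\to\mathbb R$. There is a packing $\R$ covering all essential vertices of $J$ such that, for every vertex $v\notin\bigcup\R$,
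\begin{enumerate}[(i)]
\item some maximum packing of $J$ contains $\R$ and misses $v$;
\item $\|v,S\|\le2$ for each $S\in\R$, and if equality holds, then the nonneighbor $y$ of $v$ in $S$ is inessential in $J$ and $\gamma(y)\ge\gamma(v)$.
\end{enumerate}
\end{lem}

\begin{proof}
Use induction on $|J|$. If no vertex is essential, take $\R=\emptyset$. Otherwise fix an essential vertex $z$. Among the triangles $S\ni z$ with $t(J-S)=t(J)-1$, choose one with the largest sum of $\gamma$. Let $\R$ consist of $S$ and the packing given by induction for $J-S$. Essential vertices of $J$ outside $S$ are essential in $J-S$, so it remains only to check (ii) for $S$.

Suppose $v\notin\bigcup\R$ dominates $S-y$. By (i), $S-y+v$ belongs to a maximum packing that misses $y$. So $y$ is inessential. In particular $y\ne z$, which shows that $\|v,S\|\le2$. The choice of $S$ gives $\gamma(y)\ge\gamma(v)$.
\end{proof}

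We finish this section with three special cases of the induction step.

\begin{lem}\label{lem:spare}
Let $m\ge1$, and assume Theorem~\ref{thm:marked} for all $k\le m$. Let $G$ be a marked graph with $w(G)\ge3m$ and $c(G)<m$, and let $v\in V(G)$. If every unmarked vertex other than $v$ has degree at least $2m+1$, then $w(G)=3m$, $d(v)\le m-1$ and $m\ge3$.
\end{lem}

\begin{proof}
As \cC{m} fails, $w(G)=3m$. There is no marked triangle, since deleting it would leave a graph satisfying \cC{m-1}. So $|G|=3m$. Also $v$ is in no triangle, since deleting it would leave a graph satisfying \cB{m-1}. (If $m=1$, there is no triangle at all.) Hence $d(v)\le3m-(2m+1)=m-1$. A nonneighbor of $v$ has degree at most $3m-2$, so $m\ge3$.
\end{proof}

\begin{lem}\label{lem:k2}
Every clique-marked graph $G$ satisfying \cA{2} has two disjoint cycles.
\end{lem}

\begin{proof}
Suppose not, and put $D=D(G)$. Then $\W=\emptyset$, and $G[D]$ is a forest on $w(G)-3\ge4$ vertices. No component $F$ of this forest sends two edges to one vertex of $Q$. The degrees in $G$ of the vertices of $F$ sum to $2|F|-2+\|F,Q\|$, which is at most $3|F|$ if $\|F,Q\|\le3$. If some component sends four edges to $Q$, then each other component sends at most one, and the degree sum of $D$ is at most $2|D|+2$. In both cases this sum is at most $3|D|$. So $\df_2(G)\ge|D|>w(G)-4$, a contradiction.
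\end{proof}

\begin{lem}\label{lem:clique}
Let $k\ge2$, and assume Theorem~\ref{thm:marked} for all smaller values of $k$. Let $G$ be a clique-marked graph satisfying \cA{k} or \cB{k}. Suppose that for some $p\in Q$, every unmarked neighbor of $p$ has at most two neighbors in $Q$. Then $c(G)\ge k$.
\end{lem}

\begin{proof}
Suppose $c(G)<k$, and put $m=k-1$. For $q\in Q$, form $G_q$ by deleting the triangle $Q-q$, unmarking $q$, and eliminating $q$. The marked graphs $G-Q$ and $G_q$ have weight $w(G)-3$, and satisfy neither \cB{m} nor \cC{m}. If \cA{k} holds, then $m\ge2$ by Lemma~\ref{lem:k2}, so none of them has smaller deficit than $G$.

Let $M$ be the set of deficient vertices of $G$. Call an unmarked vertex \emph{full} if it has at least three neighbors in $Q$. Its neighborhood in $Q$ is then $Q-p$.

\smallskip\noindent\emph{Case 1: No vertex is full.} No degree drops by more than $2$ in $G-Q$ or in any $G_q$. So \cB{k} fails, \cA{k} holds, and $|M|\ge2$. Each vertex of $M$ has two neighbors in $Q$, or else $G-Q$ has smaller deficit than $G$. No two vertices of $M$ share a neighbor $q\in Q$, or else $G_q$ does. Thus $|M|=2$, and $Q\cup M$ spans two disjoint triangles. Deleting them leaves a graph satisfying \cC{k-2}, a contradiction.

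\smallskip
Now let $u$ be full. Let $N$ be the set of unmarked vertices other than $u$ that have a neighbor in $Q-p$.

\smallskip\noindent\emph{Case 2: $N\ne\emptyset$.} If $q\in Q-p$ has a neighbor in $N$, then no degree drops by more than $2$ in $G_q$. So again \cA{k} holds and $|M|\ge2$. Every $v\in M-u$ is full, since otherwise we can choose such a $q$ with $\|v,Q-q\|\le1$. Fix $v\in M-u$. If $|N|\ge2$, then some $q\in Q-p$ has at least three unmarked neighbors, including $v$, and Lemma~\ref{lem:elim}(ii) lowers the deficit. Hence $N=\{v\}$ and $M=\{u,v\}$.

Put $G'=G_q$ for some $q\in Q-p$. As \cC{m} fails, $u$ and $v$ remain unmarked, so they are adjacent in $G'$. All other unmarked vertices have degree at least $2m+1$ in $G'$.

\smallskip\noindent\emph{Case 3: $N=\emptyset$.} In $G'=G-Q$, the vertex $u$ loses $3$ in degree, and every other unmarked vertex loses at most $1$. So \cB{k} fails and \cA{k} holds. Since \cC{m} fails and the deficit does not fall, $M-u$ consists of one vertex $v$, and $\df_k(v)\ge2$. If $v$ is not adjacent to $p$, then $G-Q$ has smaller deficit than $G$. If $p$ has two or more unmarked neighbors, then $G_p$ does. Thus $v$ is the only unmarked neighbor of $p$, and all unmarked vertices other than $u,v$ have degree at least $2m+2$ in $G'$.

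\smallskip
In Cases 2 and 3 we have $\df_m(G')\le\df_k(G)$. Rename $u,v$ so that $d_{G'}(u)\le d_{G'}(v)$, and eliminate $u$ from $G'$. In both cases, every unmarked vertex other than $v$ still has degree at least $2m+1$. Lemma~\ref{lem:spare} gives $w(G')=3m+1$, $d_{G'}(v)\le m$ and $m\ge3$. Then $2m\le\df_m(G')\le w(G)-2k=m+2$, a contradiction.
\end{proof}

\section{Proof of Theorem~\ref{thm:marked}}\label{sec:marked}

Take a counterexample $G$ with $k$ minimum and, subject to this, with $D=D(G)$ smallest. Note that $|\W|\le k-1$.

\begin{fact}\label{fact:ab}
$\W\ne\emptyset$, $k\ge2$, and one of the following holds:
\begin{enumerate}[(a)]
\item $w(G)=3k+1$, $\df_k(G)\le k+1$, and at least two vertices are deficient;
\item $w(G)=3k$ and \cB{k} holds.
\end{enumerate}
\end{fact}

\begin{proof}
If \cC{k} holds, then eliminating an unmarked vertex of least degree gives a smaller counterexample satisfying \cB{k}. So \cC{k} fails. Theorems~\ref{thm:EW} and~\ref{thm:def} now give $\W\ne\emptyset$, and so $k\ge2$. Under \cB{k} at most one vertex is deficient, so (b) holds. It remains to rule out \cA{k} with $w(G)\ge3k+2$.

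In that case, eliminating any deficient vertex must destroy \cA{k}. Hence $\df_k(G)=w(G)-2k\ge4$, every deficient vertex $v$ has degree $2k-1$ and exactly one unmarked neighbor $\bar v$, and $d(\bar v)\le2k$. Contracting $v\bar v$ must also destroy \cA{k}, so $\bar v$ is adjacent to all $2k-2$ marked neighbors of $v$. Thus $\bar v$ has at most two unmarked neighbors. It follows that there are deficient vertices $u,v$ such that the edges $u\bar u$ and $v\bar v$ are disjoint.

Together, $u$ and $v$ send $4(k-1)$ edges to the marked triangles. If $|\W|=k-1$, then some $T\in\W$ receives at least four of them. So $u\bar u$ and $v\bar v$ form triangles with distinct vertices of $T$, and $c(G)\ge k$. Otherwise some $T\in\W$ receives at least five; say $u$ dominates $T$ and $v$ is adjacent to $x\in T$. Mark $T-x+u$ and $xv\bar v$ in place of $T$. The weight drops by $1$ and the deficit by at least $2$, so we get a smaller counterexample.
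\end{proof}

Fix $T\in\W$ and put $J=G[D\cup T]$. In the graphs obtained below by deleting triangles of $J$, the triangle $T$ loses its mark and the other triangles of $\W$ keep theirs. We apply Lemma~\ref{lem:peel} to induced subgraphs of $J$, always with $\gamma$ equal to the deficit in $G$. If $\R$ is the resulting packing and $v$ is a deficient vertex of that subgraph outside $\bigcup\R$, then
\begin{equation}\label{eq:pay}
\df_k(S)+\bigl(2-\|v,S\|\bigr)\ge1\qquad\text{for every }S\in\R.
\end{equation}
Suppose we delete $j$ triangles of $\R$, no deficit rises, and $v$ stays deficient. Then by \eqref{eq:change} and~\eqref{eq:pay}, the total deficit falls by at least $j$.

\begin{fact}\label{fact:closed}
Let $\R$ be a packing in $J$ of size $j\ge1$ such that no vertex of $D\smallsetminus\bigcup\R$ dominates a triangle of $\R$. Suppose that either $T\subseteq\bigcup\R$ and $G'=G-\bigcup\R$, or $j\ge2$, $T\smallsetminus\bigcup\R=\{x\}$, and $G'$ arises from $G-\bigcup\R$ by eliminating $x$. Then $G'$ satisfies neither \cB{k-j} nor \cC{k-j}. If (a) holds, then $G'$ does not satisfy \cA{k-j}.
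\end{fact}

\begin{proof}
By the choice of $k$, we need only consider the case that (a) holds, $j=k-1$, and $G'$ satisfies \cA{1}. Then $F=G-\bigcup\R$ is a forest, so $\W=\{T\}$ and $|F|=5$. By \cA{1}, the forest $G'$ has two vertices of degree at least $2$, and hence two disjoint edges. So $F$ has two disjoint paths of positive length whose four ends lie in $D$.

The degrees in $F$ of these ends sum to at most $7$, with equality only if the fifth vertex is a leaf of $F$. By Lemma~\ref{lem:paths}, the ends send at most $6$ edges to each triangle of $\R$. Thus $8k-(k+1)\le6(k-1)+7$, which forces $k=2$ and equality. So the four ends have total deficit $k+1$, and the fifth vertex is a leaf of $F$. As $j=1$, that vertex lies in $D$ and has degree at most $3$ in $G$. This contradicts (a).
\end{proof}

\begin{fact}\label{fact:two}
Some maximum packing of $J$ has a triangle with at least two vertices in $T$.
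\end{fact}

\begin{proof}
Suppose not. Then no maximum packing misses two vertices of $T$, since $T$ could replace the triangle through the third. If all vertices of $T$ are essential in $J$, apply Lemma~\ref{lem:peel} to $J$. Otherwise let $T=xyz$ with $x$ inessential, and apply it to $J-x$, in which $y$ and $z$ are essential. In both cases the packing $\R$ extends to a maximum packing of $J$, so $j=|\R|\ge2$. Define $G'$ as in Fact~\ref{fact:closed}. Then $w(G')\ge w(G)-3j$.

Suppose $x$ is eliminated and has a neighbor $v\in D\smallsetminus\bigcup\R$. Let $y\in S\in\R$. Then $v$ is not adjacent to $y$, since by Lemma~\ref{lem:peel}(i), $vxy$ could replace $S$ in a maximum packing. So $\|v,S\|\le1$ by Lemma~\ref{lem:peel}(ii).

Consequently, no unmarked vertex of $G'$ has lost more than $2j$ in degree. Under (b), this gives \cB{k-j}. Under (a), either \cC{k-j} holds, or some deficient vertex of $G'$ lost nothing in the elimination, and then \eqref{eq:pay} gives \cA{k-j}. Each outcome contradicts Fact~\ref{fact:closed}.
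\end{proof}

Among all triangles in maximum packings of $J$, choose $S_0$ with $|S_0\cap T|$ largest. If $T\smallsetminus S_0$ is nonempty, then its only vertex is essential in $J-S_0$, since otherwise $T$ could replace $S_0$.

\begin{fact}\label{fact:b}
Some inessential vertex $b$ of $J-S_0$ dominates $S_0$.
\end{fact}

\begin{proof}
Suppose not. Apply Lemma~\ref{lem:peel} to $J-S_0$, and add $S_0$ to the resulting packing. We get $j\ge1$ triangles that cover $T$, none dominated by a remaining vertex of $D$. Deleting them lowers the weight by $3j-1$. Under (b), we obtain \cB{k-j}. Under (a), the new deficit is at most $k+1-(j-1)$ by~\eqref{eq:pay}, and we obtain \cA{k-j}. This contradicts Fact~\ref{fact:closed}.
\end{proof}

Note that $b\in D$. Let $Q$ be the $4$-clique $S_0+b$. Then $t(J-Q)=t(J)-1$, and any vertex of $T\smallsetminus Q$ is essential in $J-Q$. If a packing $\R$ of $J-Q$ covers $T\smallsetminus Q$, we regard $G-\bigcup\R$ as a clique-marked graph with clique $Q$. Its weight is $w(G)-3|\R|$, and $k-|\R|\ge2$.

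\begin{fact}\label{fact:u}
Some inessential vertex $u$ of $J-Q$ has at least three neighbors in $Q$.
\end{fact}

\begin{proof}
Apply Lemma~\ref{lem:peel} to $J-Q$. By~\eqref{eq:pay}, the clique-marked graph $G-\bigcup\R$ satisfies \cA{k-|\R|} or \cB{k-|\R|}. If the fact fails, then Lemma~\ref{lem:clique} applies to this graph and gives $c(G)\ge k$.
\end{proof}

Fix such a vertex $u$, and choose $p\in Q$ so that $u$ dominates $Q-p$. From now on, $\R$ is the packing given by Lemma~\ref{lem:peel} for $J-Q-u$, and $D^*$ is the set of vertices of $J-Q-u$ that it misses.

Choose a maximal $\R_1\subseteq\R$ such that, with $U=\{u\}\cup\bigcup\R_1$, the set $U-u'$ can be partitioned into triangles for every $u'\in U$. Put $\R_0=\R\smallsetminus\R_1$. No vertex of $U$ dominates a triangle of $\R_0$, since that triangle could be added to $\R_1$. Every vertex of $U$ is inessential in $J-Q$, so $U\subseteq D$ and $\R_0$ covers $T\smallsetminus Q$. By Lemma~\ref{lem:peel}(i), any $u'\in U$ and $v\in D^*$ are both missed by some maximum packing of $J-Q$. Therefore
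\begin{equation}\label{eq:star}
Q+u'+v\text{ does not span two disjoint triangles, for all }u'\in U,\ v\in D^*.
\end{equation}
Call $q\in Q$ \emph{blocked} if some vertex of $U$ dominates $Q-q$. Then $p$ is blocked, and by~\eqref{eq:star},
\begin{equation}\label{eq:blocked}
\text{a vertex of $D^*$ with a blocked neighbor has no other neighbor in $Q$.}
\end{equation}

We work with the clique-marked graphs $G_1=G-\bigcup\R_0$ and $G_2=G-\bigcup\R$, and with $k_1=k-|\R_0|$ and $k_2=k-|\R|$. Their sets of unmarked vertices are $D^*\cup U$ and $D^*+u$. Let $M$ be the set of vertices of $D^*$ that are deficient in $G_2$.

\begin{fact}\label{fact:blocked}
Under (a), $M\ne\emptyset$. Under either (a) or (b), all four vertices of $Q$ are blocked.
\end{fact}

\begin{proof}
Suppose (a) holds and $M=\emptyset$. Take $q\in Q-p$, delete $Q-q$ from $G_2$, and unmark and eliminate $q$. By~\eqref{eq:blocked}, and since $q$ is adjacent to $u$, only $u$ can now be deficient. So \cC{k_2-1} holds, a contradiction. Thus $M\ne\emptyset$ under (a), and then $G_1$ satisfies \cA{k_1} by~\eqref{eq:pay}. Under (b), $G_1$ satisfies \cB{k_1}.

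If only $p$ is blocked, then Lemma~\ref{lem:clique} applies to $G_1$, a contradiction. Suppose two or three vertices are blocked. Then every unblocked $q$ has at least two neighbors in $U$. So if we delete $Q-q$ from $G_1$ and eliminate $q$, no unmarked vertex loses more than $2$ in degree. Under (b), this gives \cB{k_1-1}. Under (a), take $v\in M$. By~\eqref{eq:blocked}, we can choose an unblocked $q$ with $\|v,Q-q\|\le1$. This gives \cA{k_1-1}, where $k_1\ge3$ by Lemma~\ref{lem:k2}. Both outcomes contradict the choice of $k$.
\end{proof}

In particular, every vertex of $D^*$ has at most one neighbor in $Q$. Put $m=k_2-1\ge1$ and $G_3=G_2-Q-u$. Then $c(G_3)<m$. The weight of $G_3$ is $3m$ under (a) and $3m-1$ under (b). This is one less than the induction requires, but there is degree to spare.

\begin{fact}\label{fact:spare}
Every $v\in D^*$ satisfies $d_{G_3}(v)\ge d_G(v)-2(k-m)+1$.
\end{fact}

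\begin{proof}
Otherwise $v$ has two neighbors in each triangle of $\R$, and is adjacent to $u$ and to some $q\in Q$. By~\eqref{eq:star}, $v$ and $q$ have no common neighbor in $U$. So $u$ is not adjacent to $q$, and $q=p$. Take $u'\in U$ dominating $Q-p'$ for some $p'\ne p$. As $u'$ is adjacent to $p$, we have $u'\ne u$, and $u'$ is not adjacent to $v$. Hence $v$ can replace $u'$ in its triangle of $\R$. Since $Q+u+u'$ spans two disjoint triangles, Lemma~\ref{lem:peel}(i) now gives a packing of size $t(J)+1$ in $J$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:marked}]
\emph{Case 1: (b) holds.} By Fact~\ref{fact:spare}, any two unmarked vertices of $G_3$ have degree sum at least $4m+1$. Deleting a marked triangle from $G_3$ would leave a graph satisfying \cB{m-1} and give $c(G_3)\ge m$. So $G_3$ has no marked triangle, and $|G_3|=3m-1$.

Take an edge $e$ of $G_3$. By Theorem~\ref{thm:EW}, the other $3(m-1)$ vertices of $G_3$ can be partitioned into triangles. By Fact~\ref{fact:blocked}, $b$ has a neighbor $u'\in U$. Using also $S_0$, $\R_0$ and a partition of $U-u'$, we partition $V(G)$ into $k-1$ triangles and the two edges $e$ and $bu'$. The four ends of these edges lie in $D$ and induce a forest. By Lemma~\ref{lem:paths}, their degrees sum to at most $7(k-1)+6<8k-2$. This contradicts \cB{k}.

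\smallskip\noindent\emph{Case 2: (a) holds.} Choose $v\in M$ with largest deficit in $G_2$. This deficit is at least $2$, since otherwise $G_2-Q$ satisfies \cC{m}. We claim that
\begin{equation}\label{eq:others}
d_{G_3}(v')\ge2m+1\qquad\text{for every }v'\in D^*-v.
\end{equation}
Suppose this fails for $v'$. Then $d_{G_2}(v')\le2k_2$, and $v'$ is deficient in $G$ by Fact~\ref{fact:spare}. As $v$ has deficit at least $2$ in $G$, Lemma~\ref{lem:peel}(ii) gives
\[ \df_k(S)+\bigl(2-\|v,S\|\bigr)+\bigl(2-\|v',S\|\bigr)\ge2\qquad\text{for every }S\in\R. \]
So in passing from $G$ to $G_2$, the total deficit of the vertices other than $u$ falls by at least $2|\R|$. The deficit of $u$ rises by at most $|\R|$. Hence $G_2$ satisfies \cA{k_2}, and $m\ge2$ by Lemma~\ref{lem:k2}. For a contradiction, it suffices to remove $Q$ so that the deficit falls once more.

If $v$ has a neighbor $q\in Q$ with a second unmarked neighbor in $G_2$, delete $Q-q$ and eliminate $q$. The deficit of $v$ falls by at least $2$, that of $u$ rises by at most $1$, and no other deficit rises.

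Otherwise delete $Q$. Now either $\|v,Q\|=0$, or $v$ is the only unmarked neighbor of $p$. So $\|u,Q\|+\|v,Q\|\le4$. If this inequality is strict, then the combined deficit of $u$ and $v$ falls. If equality holds, then their combined deficit does not rise, and every neighbor of $v'$ in $Q$ is adjacent to $u$. By~\eqref{eq:star}, $\|v',Q+u\|\le1$. So $v'$ is deficient in $G_2$, and its deficit falls. This proves~\eqref{eq:others}.

By Lemma~\ref{lem:spare}, $d_{G_3}(v)\le m-1$ and $m\ge3$. Let $g$ be the deficit of $v$ in $G$. By Fact~\ref{fact:spare}, $g\ge m+2\ge5$. Let $i$ count the triangles of $\R$ that contain two neighbors of $v$. Lemma~\ref{lem:peel}(ii) gives $(i+1)g\le k+1$, while
\begin{equation}\label{eq:last}
2k-g=d_G(v)\le(m-1)+(|\R|+i)+2=k+i.
\end{equation}
Hence $i(g-1)\le1$, so $i=0$ and $g\ge k$. As $G$ has a second deficient vertex, $g=k$ and equality holds in~\eqref{eq:last}. Thus $v$ is adjacent to $u$ and has $m-1$ neighbors in $G_3$. The latter are unmarked, since by~\eqref{eq:others}, deleting a marked triangle from $G_3$ would give \cC{m-1}.

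So eliminating $v$ from $G$ lowers no degree of an unmarked vertex. The resulting graph has weight $3k$ and deficit at most $1$. It therefore satisfies \cB{k} and is a smaller counterexample.
\end{proof}

\section{Proof of Theorems~\ref{thm:main} and~\ref{thm:main3k}}\label{sec:main}

Let $G$ be a counterexample to either theorem. Call the vertices of degree at least $2k-1$ \emph{terminals}, let $n_0$ be their number, and let $L$ be the set of vertices of degree at most $k$. Then either
\begin{equation}\label{eq:hyp}
n_0\ge3k+1\text{ and }h_k(G)-|L|\ge2k,\qquad\text{or}\qquad n_0=h_k(G)=3k\text{ and }L=\emptyset.
\end{equation}
We will contract $G$ to a marked or clique-marked graph satisfying \cA{k} or \cB{k}.

Call a cycle \emph{cheap} if it contains at most two terminals. Choose a set $\C$ of disjoint cheap cycles so that, in order of priority,
\begin{enumerate}[(O1)]
\item $|\C|$ is maximum;
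\item the number of cycles of $\C$ with two terminals is minimum;
\item $|\bigcup\C|$ is minimum.
\end{enumerate}
Then $|\C|\le k-1$, and $F=G-\bigcup\C$ has no cheap cycle. Discard the components of $F$ without terminals. Partition the rest of $F$ into connected sets, called \emph{cells}, each with exactly one terminal. Let $X_v$ be the cell of the terminal $v$. Each cell induces a tree, and any two cells are joined by at most one edge.

\begin{fact}\label{fact:cells}
Let $C\in\C$ and $v\in V(F)$.
\begin{enumerate}[(i)]
\item If $v$ is a terminal, then $\|v,C\|\le3$.
\item Let $v$ be a nonterminal. If $\|v,C\|\ge2$, then $|C|\le4$. If $\|v,C\|\ge3$, then $C$ has at most one terminal.
\item There are no distinct cells $X,X'$ and disjoint paths $I,I'\subseteq C$, possibly trivial, with $\|X,I\|\ge2$ and $\|X',I'\|\ge2$.
\end{enumerate}
\end{fact}

\begin{proof}
(i) Otherwise $C$ has two disjoint paths, each joining two neighbors of $v$. One of them contains at most half of the terminals of $C$. With $v$, it forms a cheap cycle shorter than $C$, which has two terminals only if $C$ does. This contradicts (O2) or (O3).

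(ii) If $\|v,C\|\ge2$, then $C+v$ spans a cycle of length at most $\lfloor|C|/2\rfloor+2$ with no new terminal. So $|C|\le4$. If $\|v,C\|\ge3$, then $C+v$ spans a cycle avoiding any given terminal, and (O2) applies.

(iii) Otherwise $X\cup I$ and $X'\cup I'$ span disjoint cycles. By (O1), one of them is not cheap, so one of $I,I'$ contains two terminals. Then the other cycle has at most one terminal, contrary to (O2).
\end{proof}

For each terminal $v\in V(F)$ we build a set $P_v\subseteq\bigcup\C$ of neighbors of $X_v$, with at most three on each cycle. Start with the neighbors of $v$ in $\bigcup\C$. Then consider in turn the components of $G[X_v]-v$ that avoid $L$ and send no edge to another cell. Each has a vertex $u$ that is a leaf of $F$, and $\|u,\bigcup\C\|\ge k$ because $u\notin L$. Add to $P_v$ a neighbor of $u$ that is not yet in $P_v$ and lies on a cycle with fewer than three vertices of $P_v$. If there is no such neighbor, stop, and call $v$ \emph{stuck} with \emph{witness} $u$.

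If $v$ is not stuck, then each component of $G[X_v]-v$ supplies an edge to another cell, a new element of $P_v$, or a vertex of $L$. So
\begin{equation}\label{eq:ports}
\|X_v,V(F)\smallsetminus X_v\|+|P_v|\ge d(v)-|L\cap X_v|.
\end{equation}

\begin{fact}\label{fact:stuck}
The stuck terminals $v$ can be assigned distinct cycles $C_v\in\C$ and vertices $x_v\in C_v$ so that
\begin{enumerate}[(i)]
\item $X_v$ sends at least two edges to each of $x_v$ and $C_v-x_v$;
\item every other cell sends at most one edge to each of $x_v$ and $C_v-x_v$;
\item at most one of the cycles $C_v$ contains two terminals.
\end{enumerate}
\end{fact}

\begin{proof}
Let $v$ be stuck with witness $u$. Every vertex of $P_v$ has a neighbor in $X_v-u$. Moreover, for each $C\in\C$,
\begin{equation}\label{eq:stuck}
P_v\text{ contains all neighbors of $u$ on $C$,\quad or\quad}|P_v\cap C|=3.
\end{equation}
Suppose $\|u,C\|\ge2$. Then $|C|\le4$, so $u$ has a neighbor $x\in P_v\cap C$. Thus $\|X_v,x\|\ge2$, and $\|X_v,C-x\|\ge2$ by~\eqref{eq:stuck}. By Fact~\ref{fact:cells}(iii), every other cell sends at most one edge to each of $x$ and $C-x$. In view of~\eqref{eq:stuck}, the witness of any other stuck terminal has no neighbor on $C$.

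Let $C_v$ be a cycle of $\C$ with the most neighbors of $u$. As $\|u,\bigcup\C\|\ge k>|\C|$, it has at least two. So the cycles $C_v$ are distinct, and (i) and (ii) hold.

If (iii) fails, then by Fact~\ref{fact:cells}(ii) there are two witnesses that each have at most two neighbors on every cycle of $\C$. By the first paragraph, they together send at most two edges to every cycle. Then $2k\le2|\C|$, a contradiction.
\end{proof}

\begin{fact}\label{fact:split}
Each $C\in\C$ can be partitioned into three paths so that, for every terminal $v\in V(F)$, no path contains two vertices of $P_v$.
\end{fact}

\begin{proof}
Write $C=y_1\dots y_ry_1$. For each $v$, consider the subpaths of $y_1\dots y_r$ between consecutive vertices of $P_v$. There are at most two for each $v$, and if there are two, they share an end. Subpaths belonging to different terminals meet by Fact~\ref{fact:cells}(iii). By the Helly property of intervals, some $y_i$ lies on all of them. Each has at least two vertices, so we may assume $1<i<r$. Take the paths $y_1\dots y_{i-1}$, $y_i$ and $y_{i+1}\dots y_r$.
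\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:main3k}]
Contract every cell to a vertex. For each stuck $v$, contract $C_v-x_v$, and mark the triangle formed by $X_v$, $x_v$ and $C_v-x_v$. Each side of this triangle has multiplicity at least two. Contract every other cycle of $\C$ to a marked triangle, using Fact~\ref{fact:split}. Let $G^*$ be the underlying simple marked graph. Then $c(G^*)\le c(G)$.

The unmarked vertices of $G^*$ correspond to the terminals $v\in V(F)$ that are not stuck. By \eqref{eq:ports} and Facts~\ref{fact:stuck}(ii) and~\ref{fact:split}, the vertex corresponding to $v$ has degree at least $d_G(v)-|L\cap X_v|$. Therefore
\begin{equation}\label{eq:total}
\df_k(G^*)\le n_0-h_k(G)+|L|.
\end{equation}

Suppose no $C_v$ has two terminals. Then each marked triangle comes from a set with at most two terminals, so $w(G^*)\ge n_0$. By \eqref{eq:hyp} and~\eqref{eq:total}, $G^*$ satisfies \cA{k} or \cB{k}. Theorem~\ref{thm:marked} gives $c(G)\ge k$, a contradiction.

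Otherwise, by Fact~\ref{fact:stuck}(iii), exactly one marked triangle $T$ comes from a set with three terminals. Add a new vertex $p$ with neighborhood $T$, and mark the clique $Q=T+p$ in place of $T$. A cycle through $p$ can be rerouted along one of the parallel edges of $T$, so the new graph still has at most $c(G)$ disjoint cycles. It has weight at least $n_0$, and hence satisfies \cA{k} or \cB{k}. As $p$ has no unmarked neighbor, Lemma~\ref{lem:clique} gives $c(G)\ge k$, again a contradiction.
\end{proof}

\end{document}
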